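\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\LHx}{{\rm LiHo_xY_{1-x}F_4}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fo}{f_{\rm open}}
\newcommand{\ff}{f_{\rm off}}

\title{Exact high-field phase boundary of a diluted Ising ferromagnet
with hyperfine interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum Ising ferromagnet in which every electronic spin is
coupled to a nuclear spin $I$. The lattice may have any dimension and
any dilution. We prove that the nuclear correlations lie between those
of two spin-$1/2$ Ising models with explicit, asymptotically equal
parameters. The bounds hold down to $T=0$ and through the quantum
critical point. They require the interaction $V$ to be small compared
with the electronic splitting, but not compared with the hyperfine
coupling $A$ or with the gap above the electro-nuclear doublet. Two
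exact laws follow for every ratio $V/A$: (i) without transverse
hyperfine terms, order survives every transverse field $\Delta$, and
$T_c\simeq T_c(0)A^2/\Delta^2$ at large $\Delta$; and (ii) a weak
transverse nuclear field $b$ restores a quantum critical point at
$\Delta_c\propto b^{-2I/(2I+1)}$, with a prefactor that we determine.
\end{abstract}

\maketitle

Experiments on $\LHx$ \cite{BRA96,WBRA93} are usually compared with the
transverse field Ising model (TFIM). Schechter and Stamp \cite{SS05}
argued that the hyperfine (hf) coupling changes this comparison
qualitatively. The low-energy doublet of an ion carries opposite
nuclear spins, which the transverse field $\Delta$ cannot reverse. The
field only reduces the moment by a factor $\eta$, so that
$T_c=\eta^2T_c(0)$. A quantum phase transition (QPT) requires
transverse hf terms, and occurs when the tunneling they induce is
comparable to the reduced interaction. These conclusions rest on a
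projection onto the doublet for $V\ll A$, a numerically computed
tunnel splitting, and mean-field theory.

Arbitrary $V/A$ has been treated in mean-field theory \cite{BD01,SS08},
and fluctuations about mean-field theory have been added in
Refs.~\cite{MS18,EV21}. Rigorous effective Hamiltonians control ground
state energies \cite{BDL11} and phases far from criticality
\cite{DFF99}. Recent correlation inequalities for models without nuclei
establish a high-field paramagnet \cite{MW26}. None of these methods
locates the phase boundary of the lattice model. The high-field regime
has a further difficulty. For $I>1/2$ the gap above the doublet is of
order $A^2/\Delta$, so at fixed $V$ it eventually becomes much
\emph{smaller} than the interaction.

In this Letter we obtain the asymptotically exact phase boundary for
ferromagnetic couplings of finite range, including this regime. Part
(i) gives the tunneling amplitude in closed form and solves finite
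clusters. Part (ii) contains three comparison lemmas. Parts (iii) and
(iv) use them to pass from clusters to the whole lattice, and part (v)
derives the phase diagram.

The Hamiltonian is
\begin{eqnarray}
H&=&\sum_i h_i-\sum_{\langle ij\rangle}V_{ij}\tau_i^z\tau_j^z\,,
\nonumber\\
h&=&-\Delta\tau^x-a\,\tau^zI^z-b\,I^x\,,
\label{H}
\end{eqnarray}
with Pauli matrices $\vec\tau$, $a>0$ and $b\geq0$. The nuclear field
$b$ represents the transverse hf interaction. In ${\rm LiHoF_4}$ this
term is the main source of mixing between nuclear states \cite{MS18}.
The ions occupy any finite subset of a lattice with bonds of bounded
length, or of a tree. Each has at most $z$ neighbors, and
$V/M\leq V_{ij}\leq V$ on every bond, where $M\geq2$ is fixed but
arbitrary. We put
\begin{equation}
A=aI,\quad E=\sqrt{A^2+\Delta^2},\quad \eta=A/E,\quad v=\eta^2V,
\end{equation}
and
\begin{equation}
\Gamma=\frac{I}{(2I-1)!}\,\frac{b^{2I}}{a^{4I-2}}\,\frac{\Delta}{E}
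\prod_{m=-I+1}^{I-1}(E+am)\,.
\label{Gamma}
\end{equation}
Let $C_{ij}=\langle I_i^zI_j^z\rangle/I^2$. Let $S_{ij}(J,\Gamma)$ be
the $zz$ correlation of the spin-$1/2$ TFIM on the same sites and at
the same temperature, with couplings $JV_{ij}/V$ and field $\Gamma$.

\emph{Theorem.} For every $\eps\in(0,1)$ there is an $\alpha>0$,
depending only on $\eps$, $M$, $I$ and the undiluted lattice, with the
following property. If
\begin{equation}
V\leq\alpha E,\quad \Delta\geq A/M,\quad \Gamma\leq Mv,\quad
0\leq T\leq Mv,
\label{hyp}
\end{equation}
then for all $i\neq j$
\begin{eqnarray}
C_{ij}&\geq&(1-\eps)\,S_{ij}\big((1-\eps)v,\ \Gamma+\eps v\big),
\label{low}\\
C_{ij}&\leq&S_{ij}\big((1+\eps)v,\ \max\{\Gamma-\eps v,0\}\big).
\label{up}
\end{eqnarray}

The only small parameter is $V/E$. It is small when $V\ll A$, and also
at high field for any $V/A$. The bounds are uniform in the volume, the
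temperature, the distance, and the positions of the vacancies.

In the proof $T=1/\beta>0$, since $T=0$ follows by taking the limit.
The letter $K$ denotes constants depending only on $M$, $I$ and the
lattice. It suffices to prove (\ref{low}) and (\ref{up}) for small
$\eps$, with errors $K\eps$ in place of $\eps$.

\vspace{3mm}

(i) {\it Single Ions and Finite Clusters}: At $b=0$ the sector $I^z=m$
has energies $\pm\sqrt{\Delta^2+a^2m^2}$. Let $g_m$ be its electronic
ground state, with positive components. The lowest doublet is
$|\pm\rangle=g_{\pm I}\otimes|\pm I\rangle$, and in it
$\langle\tau^z\rangle=\pm\eta$. All other levels lie at least
$\omega/K$ higher, where $\omega=\eta^2E$.

The field $b$ first connects $|-\rangle$ to $|+\rangle$ in order $2I$,
through the sectors $|m|<I$. At energy $-E$ the resolvent in sector $m$
is $N_m/[a^2(I^2-m^2)]$, where $N_m=E+\Delta\tau^x+am\tau^z$. The
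matrix elements of $I^x$ multiply to $(2I)!/2^{2I}$. The tunneling
amplitude is therefore
\begin{equation}
\frac{(2I)!\,(b/2)^{2I}}{[(2I-1)!]^2\,a^{4I-2}}\,
\langle g_I|N_{I-1}\cdots N_{-I+1}|g_{-I}\rangle\,.
\label{amp}
\end{equation}
Here $g_{-I}\propto(\Delta,E+A)$ and $g_I\propto(E+A,\Delta)$, and both
vectors have squared norm $2E(E+A)$. After $k$ factors have acted on
the first vector, write it as $(\Delta p_k,(E+A)q_k)$. Then
$p_0=q_0=1$ and
\begin{eqnarray*}
p_k&=&(E-A+ka)\,p_{k-1}+(E+A)\,q_{k-1}\,,\\
q_k&=&(E-A)\,p_{k-1}+(E+A-ka)\,q_{k-1}\,.
\end{eqnarray*}
With $y_k=p_k+q_k$ we find $p_k-q_k=ka\,y_{k-1}$, and hence
\[
y_k=2E\,y_{k-1}-a^2(k-1)(2I-k)\,y_{k-2}\,.
\]
This is the recursion for the tridiagonal determinant
$\det(2E+2aS^x)$, where $S^x$ has spin $I-1$. Thus
$y_{2I-1}=2\prod_{|m|<I}2(E+am)$. The matrix element in (\ref{amp})
equals $\Delta y_{2I-1}/2E$, which gives (\ref{Gamma}). For
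$\Delta\gg A$ it reduces to Garanin's formula \cite{Gar91} for a spin
with anisotropy $a^2/2\Delta$.

Since $E/I\leq E+am\leq2E$ and $\Delta\geq A/M$, the amplitude $\Gamma$
is within a factor $K$ of $\omega(b/\omega)^{2I}$. The condition
$\Gamma\leq Mv=M\omega V/E$ then forces $b/\omega\to0$ as $V/E\to0$.
Higher orders in $b$ change the splitting by
$O(\omega(b/\omega)^{2I+1})$, so the true splitting is
$2\Gamma[1+o(1)]$.

Now take a fixed connected cluster $B$. On a subset $F\subset B$ we
allow the nuclei to be \emph{frozen}, meaning $b=0$ and $I^z=\pm I$.
Let $P$ project onto the products of the states $|\pm\rangle$. Let
$H_B^{\rm eff}$ be the TFIM on this space with couplings
$\eta^2V_{ij}$, field $\Gamma$ off $F$, and no field on $F$.

\emph{Lemma 1.} Let $V/E\to0$ with $\Delta\geq A/M$ and $\Gamma\leq Mv$.
There are numbers $e_B$ such that
\begin{equation}
\big\|e^{-\ell(H_B-e_B)}-e^{-\ell H_B^{\rm eff}}P\big\|\to0\,,
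\label{cluster}
\end{equation}
uniformly for $v\ell$ in compact subsets of $(0,\infty)$.

\emph{Proof.} By passing to subsequences we may assume that $\eta$ is
either bounded below or tends to zero. In the first case
$V/\omega\to0$. First-order degenerate perturbation theory about the
decoupled ions then gives $H_B^{\rm eff}$, with error $o(v)$.

If $\eta\to0$, then $a$, $b$ and $V$ are all small compared with
$\Delta$. We eliminate the electrons by the Schrieffer-Wolff rotation
about $-\Delta\sum\tau_i^x$. In a finite system this gives a nuclear
Hamiltonian $\mathcal H(a,b,V)$ that is analytic near the origin, and
the rotation tends to the identity \cite{BDL11}. Conjugation by
$\prod\tau_i^x$ shows that $\mathcal H$ is even in $a$. At $a=0$ the
electrons decouple, so $\mathcal H=e(V)-b\sum_{i\notin F} I_i^x$, where
$e(V)$ is their ground state energy. The operator
\[
\mathcal H(a,b,V)-\mathcal H(a,b,0)-e(V)+e(0)
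\]
thus vanishes at $a=0$ and at $V=0$. It equals $a^2V$ times an analytic
function. Its leading coefficient can be read off at $b=0$, where the
$I_i^z$ are numbers. First order in $V$ then shows that the operator is
\[
-\frac{a^2}{\Delta^2}\sum_{\langle ij\rangle}V_{ij}I_i^zI_j^z+o(v)\,.
\]
This has size $O(v)$. On the other hand, $\mathcal H(a,b,0)$ describes
decoupled ions, with a gap of at least $\omega/K\gg v$ above the
doublets. First-order perturbation theory again gives
$H_B^{\rm eff}+o(v)$. In both cases the remaining levels drop out of
(\ref{cluster}), because $\omega\ell\to\infty$. $\square$

The lemma also holds when the nuclear spin is replaced by $2I$
spins-$1/2$, with $I^\mu=\frac12\sum_\nu\sigma_\nu^\mu$. The doublet
is unchanged, and the additional levels also lie at least $\omega/K$
above it.

\vspace{3mm}

(ii) {\it Comparison Lemmas}: We use these $2I$ constituent spins to
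represent the system in imaginary time. The projector onto spin $I$ is
the average over their permutations. Hence $C_{ij}$ is a convex
combination of correlations with a fixed \emph{twist}, i.e., a fixed
permutation inserted on each ion at time zero. For a fixed twist,
Trotter's formula gives an Ising model with ferromagnetic pair
couplings. Each ion contributes one electronic line and $2I$ nuclear
lines. We prove (\ref{low}) and (\ref{up}) for every twist. Standard
Ising inequalities are applied at finite Trotter number and pass to the
limit.

By Griffiths' inequalities \cite{Gri67}, a two-point function $f$
increases when a coupling is raised, a transverse field is lowered, or
spins are tied together. Moreover, $f$ is the probability of a
connection in the random-cluster representation \cite{Gri06,BG09}. In
it a coupling $J$ produces Poisson bridges between lines at rate $2J$,
a field $\Gamma$ produces cuts at rate $\Gamma$, and each cluster has
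weight $2$. Given the rest of the configuration, bridges occur at a
rate between $J$ and $2J$, and cuts at a rate between $\Gamma$ and
$2\Gamma$. Increasing functions are positively correlated (the FKG
inequality). Here adding a bridge or removing a cut counts as an
increase.

One consequence will be used in both bounds. Start from a system with
correlation $f_0$, and add couplings of total dimensionless strength
$\mathcal J$ among a set $R$ of spins. At least one of the new bridges
is present with probability at most $2\mathcal J$, so
\begin{equation}
f\leq f_0+\min\{1,2\mathcal J\}\,(\fo-f_0)\,.
\label{weak}
\end{equation}
Here $\fo$ is the correlation when $R$ is \emph{opened}, i.e., when all
its spins are tied together.

Our first tool is Ginibre's duplication \cite{Gin70}, used as in Wells'
comparison of different single-site measures \cite{MSW22}. Take two
TFIMs on a connected cluster. The stronger one has spins $\sigma$,
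couplings $J_{ij}$ and field $\Gamma$. The weaker one has spins $s$,
couplings $0\leq J'_{ij}<J_{ij}$ and field $\Gamma'>\Gamma\geq0$. Both
fields are set to zero on a subset $F$. On each site we use the
\emph{doubled basis}
\[
|p,q\rangle=\big(|{+},q\rangle_{\sigma s}
+p\,|{-},-q\rangle_{\sigma s}\big)/\sqrt2\,,
\]
where $q=\sigma s$, and $p=\pm1$ is the parity under reversal of both
spins.

\emph{Lemma 2.} In this basis $e^{-\ell H}\otimes e^{-\ell H'}$ has
strictly positive entries between states that have the same total
parity and the same $q_i$ for $i\in F$. Its other entries vanish.

\emph{Proof.} The operator $\sigma^z$ reverses $p$ with amplitude $1$,
and $s^z=\sigma^zq$. In $-H-H'$ a bond therefore reverses $p_i$ and
$p_j$ with amplitude $J_{ij}+J'_{ij}q_iq_j>0$. For $i\notin F$ the
fields reverse $q_i$ with amplitude $\Gamma'+p_i\Gamma>0$. These moves
connect precisely the states described. $\square$

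The second tool pays for a local defect by a small change of
parameters, in the spirit of Refs.~\cite{AG91,BGK93}. Divide the time
circle into \emph{cells} of length $\delta=\beta/\lceil\beta v\rceil$,
so that $1/M\leq v\delta\leq1$. A \emph{region} $R$ is a connected set
of $|R|$ line-cells and bond-cells that contains both line-cells of
each of its bond-cells. Consider a TFIM whose fields on $R$ are at most
$2Mv$, and whose couplings on $R$ lie in $[v/2M,2v]$. Elsewhere it may
have any ferromagnetic couplings, and ties are allowed anywhere. For
$0<u\leq1/2$ define:
\begin{itemize}
\item $f'_u$, by multiplying the couplings on $R$ by $1+u$;
\item $f_u\geq f'_u$, by also multiplying the fields on $R$ by $1-u$;
\item $\ff$, by removing the couplings on $R$.
\end{itemize}

\emph{Lemma 3.}
\begin{eqnarray}
\fo-f&\leq&K^{|R|}u^{-1}(f_u-f)\,,\label{open}\\
f-\ff&\leq&K^{|R|}u^{-1}(f'_u-f)\,.\label{off}
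\end{eqnarray}

\emph{Proof.} Let $X$ be the indicator of the connection, and let $N_b$
and $N_c$ count the bridges and cuts in $R$. Then
$f_u-f={\rm Cov}(X,L)/\langle L\rangle$, where
$L=(1+u)^{N_b}(1-u)^{N_c}$. Let $Y$ indicate that $R$ has no cuts and
has a bridge in every bond-cell. The function $L-uY$ is increasing,
because any single step that turns $Y$ on raises $L$ by at least $u$.
By the FKG inequality,
\[
{\rm Cov}(X,L)\geq u\,{\rm Cov}(X,Y)=u\langle Y\rangle(\fo-f)\,.
\]
The bounds on the rates give $\langle Y\rangle\geq K^{-|R|}$ and
$\langle L\rangle\leq K^{|R|}$, which proves (\ref{open}). For
(\ref{off}) use $L=(1+u)^{N_b}$, and let $Y$ indicate $N_b=0$. Now
$L+uY$ is increasing, and
${\rm Cov}(X,Y)=-\langle Y\rangle(f-\ff)$. $\square$

The third tool shows that an electronic bond affects the nuclei only
with a factor $(A/\Delta)^2$. Define a \emph{walk} from a point $r$ on
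an electronic line as follows. It moves in time by $t\in\mathbb R$,
with weight $e^{-2\Delta|t|}dt$. It then either hops to a neighboring
electronic line, with weight $V_{ij}$, and repeats; or it stops on one
of the $2I$ nuclear lines of that ion, with weight $a/2$. Let $Q(r,w)$
be the total weight of walks from $r$ to the nuclear point $w$. The sum
converges for $zV<\Delta$.

\emph{Lemma 4.} Let $O=\sigma_x\sigma_y$ be a product of two nuclear
spins, and write $\langle O;O'\rangle$ for a truncated correlation. For
electronic points $r,r'$,
\begin{equation}
\langle O;\tau_r\tau_{r'}\rangle\leq\sum_{w,w'}Q(r,w)\,Q(r',w')\,
\langle O;\sigma_w\sigma_{w'}\rangle\,.
\label{piv}
\end{equation}
Sums include time integrals. The bound remains true if electronic
couplings are lowered and ferromagnetic pair couplings are added among
the nuclei.

\emph{Proof.} We use random currents \cite{Aiz82}. For any points
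$r,r'$, let $\Lambda(r,r')$ be the weight, divided by $Z^2$, of pairs
of currents with sources $\{x,r\}$ and $\{y,r'\}$ whose sum does not
connect $x$ to $y$. By the switching lemma, the truncated correlation
of $O$ with the spins at $r$ and $r'$ is
$\Lambda(r,r')+\Lambda(r',r)$. Summing over the cluster $\mathcal C$ of
$y$ gives
\[
\Lambda(r,r')=\sum_{\mathcal C}W_{\mathcal C}(r')\,
\langle\sigma_x\tau_r\rangle_{\mathcal C^c}\,.
\]
Here $W_{\mathcal C}\geq0$ does not depend on $r$. The last factor is
evaluated with $\mathcal C$ deleted, and is zero if $x$ or $r$ lies in
$\mathcal C$. The same formula holds with a nuclear point in place of
$r$.

The Simon-Lieb inequality \cite{SL80,DT16} states that, for a set $D$
containing $r$ but not $x$, and spins denoted by $\varsigma$,
\[
\langle\varsigma_r\varsigma_x\rangle\leq\sum_{c\in D,\,d\notin D}
\langle\varsigma_r\varsigma_c\rangle_D\,J_{cd}\,
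\langle\varsigma_d\varsigma_x\rangle\,.
\]
Apply it in $\mathcal C^c$, taking for $D$ what remains of the
electronic line through $r$. The correlation on $D$ is at most that of
an isolated line, which is at most
$\sum_{n\in\mathbb Z}e^{-2\Delta|t+n\beta|}$. Iteration gives
$\Lambda(r,r')\leq\sum_wQ(r,w)\Lambda(w,r')$. Exchanging $x$ and $y$
gives the same bound in the second argument, and (\ref{piv}) follows.
$\square$

\vspace{3mm}

(iii) {\it The Lower Bound}: We reduce the lattice to finite clusters
that change with time, adapting the shifting method of
Ref.~\cite{Bak94}. For every $\rho>0$ there are sets of bonds
$\mathcal E_1,\dots,\mathcal E_n$ with two properties. Each bond lies
in at most $\rho n$ of them, and deleting any one set leaves clusters
of bounded size. On a $d$-dimensional lattice, choose $r_0$ larger than
the bond length and $n\geq d/\rho$. Let $\mathcal E_k$ be the bonds
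that meet a plane $x_\mu\in r_0(k+n\mathbb Z)$. On a tree, take the
bonds at depth $k$ modulo $n$.

Divide each cell into $n$ \emph{slabs} of length $\ell=\delta/n$. In
slab $k$ the bonds of $\mathcal E_k$ are called \emph{crossing}. We
choose first $\eps$, then $\rho=\eps/K$ with $K$ large, and finally
$\alpha$. Only finitely many cluster shapes occur, and all TFIM
parameters in units of $v$ lie in compact sets. The positive entries in
Lemma 2 are therefore uniformly bounded below.

Delete the crossing bonds from (\ref{H}), which can only lower
$C_{ij}$. We compare the result with a TFIM that has the same
deletions, coupling $(1-\eps)v$ and field $\Gamma+\eps v$. Put
$\sigma_i=I_i^z/I$ and $\lambda=\sqrt{1-\eps}$. Up to a positive
factor, $\langle\sigma_i\sigma_j\rangle-\lambda^2\langle s_is_j\rangle$
is a trace over both systems with the insertion
\begin{equation}
\sigma_i\sigma_j-\lambda^2s_is_j=\frac12\sum_\pm
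(\sigma_i\pm\lambda s_i)(\sigma_j\mp\lambda s_j)\,.
\label{ins}
\end{equation}
Each slab contributes a tensor product of cluster operators. We absorb
the twists and the factors in (\ref{ins}) into the operators of the
first slab. Twists act trivially on the doublet. The factors
$\sigma\pm\lambda s$ commute with $P$, and on the doublet they reverse
$p$ with amplitude $1\pm\lambda q>0$. By Lemmas 1 and 2, each cluster
operator is close in norm to an operator supported on the doublets,
whose entries are strictly positive wherever total parity allows.

We now extend this positivity to the excited states. On one site, each
parity sector of the doubled space has dimension $D_0=2^{2I+1}$. Choose
a real orthonormal basis of the sector in which the two doublet vectors
$q=\pm1$ read
\[
(1,0,\dots,0)\quad{\rm and}\quad(0,1,\dots,1)/\sqrt{D_0-1}\,.
\]
Every basis vector then has a positive overlap, at least $D_0^{-1/2}$,
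with exactly one doublet vector. In the product basis, \emph{all}
entries of the limiting operator that parity allows are thus bounded
below by a positive constant. The true operator is real and obeys the
same selection rule exactly. For small $\alpha$ it therefore has no
negative entry. The trace is then nonnegative, however many slabs and
clusters there are. Hence $C_{ij}$ is at least $1-\eps$ times the
correlation of the TFIM with deletions.

It remains to restore the deleted bonds, one bond-cell at a time. Let
$R$ consist of this bond-cell and its two line-cells. Let $f$ and
$f_{\rm del}\geq\ff$ be the correlations after and before restoration.
By (\ref{weak}),
\[
f_{\rm del}\geq f-2\rho\,(\fo-\ff)\,.
\]
Let $\tilde f$ be obtained from $f$ by dividing the coupling on $R$ by
$1+\eps$ and the fields on $R$ by $1-\eps$. Then
$\tilde f_{\rm open}=\fo$ and $\tilde f_{\rm off}\leq\ff$. Lemma 3,
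applied to $\tilde f$, gives
\[
\fo-\ff\leq K\eps^{-1}(f-\tilde f)\,.
\]
Our choice of $\rho$ thus ensures $f_{\rm del}\geq\tilde f$. In the
course of all these steps each coupling is changed once, and each field
at most $z$ times. This proves (\ref{low}).

\vspace{3mm}

(iv) {\it The Upper Bound}: Crossing bonds can no longer simply be
deleted. Nor are they weak, since $V\ell$ can be arbitrarily large. We
first transfer them to the nuclei. Multiply them by $\theta\in[0,1]$,
and add nuclear pair couplings $(1-\theta)\mathcal J$, where
\begin{equation}
\mathcal J(w,w')=\sum_{\langle kl\rangle}V_{kl}\!\int\!dt\,
Q\big((k,t),w\big)\,Q\big((l,t),w'\big)\,.
\label{J}
\end{equation}
The integral runs over the times at which $\langle kl\rangle$ is
crossing. By Lemma 4 the derivative of $C_{ij}$ with respect to
$\theta$ is nonpositive. We may therefore set $\theta=0$.

Each contribution to (\ref{J}) consists of a bond and two walks. Let
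$R$ be the region formed by that bond-cell and all the cells that the
walks visit, and let $\mathcal J_R$ be the total strength belonging to
$R$. If the walks make $k$ hops in all, and time steps
$t_1,\dots,t_{k+2}$, then
$|R|\leq3(k+2)+\sum_r|t_r|/\delta$. Fix any constant $K_1$. For small
$\alpha$ we have $\Delta\delta\geq\ln K_1$. The contributions that
start in a given bond-cell, each counted with a factor $K_1^{|R|}$,
then add up to at most
\[
\rho\delta VA^2\sum_{k\geq0}(k+1)(zV)^k
\Big(\frac{2K_1^3}{\Delta}\Big)^{k+2}.
\]
This is at most a constant times $\rho$, because $V/\Delta$ is small
and $\delta VA^2/\Delta^2\leq E^2/\Delta^2\leq1+M^2$. A region of size
$|R|$ that contains a given cell can start from at most $K^{|R|}$
bond-cells. Taking $K_1$ large, and $\rho=\eps/K$ small, we obtain for
every line-cell or bond-cell $c$
\begin{equation}
\sum_{R\ni c}u_R\leq\eps\,,\qquad u_R=2K^{|R|}\mathcal J_R\,,
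\label{load}
\end{equation}
where $K$ in $u_R$ is the constant of Lemma 3.

By (\ref{weak}) we may replace the couplings (\ref{J}) by quenched
defects. Independently for each $R$, with probability $2\mathcal J_R$,
all \emph{nuclear} spins in $R$ are tied together. We strengthen the
system further by tying all $2I+1$ spins of each ion at every slab
boundary. This leaves one Ising variable $s$ per ion and boundary, and
makes the twists trivial. If $\Gamma<\eps v$ we also freeze all nuclei
at all times.

For a given set of defects, a slab is now a tensor product of real
matrices $\langle s|e^{-\ell H_B}|s'\rangle$ between fully polarized
states. Some nuclei, forming a set $F$, are frozen, and some frozen
nuclei are tied to each other. The polarized state $s$ of an ion has
overlap $\sqrt{(1+\eta)/2}$ with the doublet state $|s\rangle$, and is
orthogonal to $|{-s}\rangle$. By Lemma 1 each matrix, after
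normalization, is close to $e^{-\ell H_B^{\rm eff}}$. It commutes
exactly with the global spin reversal and with $s_i$ for $i\in F$.

Compare this with a TFIM with spins $\sigma$, coupling $(1+\eps)v$ and
field $\max\{\Gamma-\eps v,0\}$, which has the same deleted bonds and
the same defects. By Lemma 2, for small $\alpha$ all doubled cluster
matrices are nonnegative in the doubled basis. The same holds for a
tie, which is $(1+q_kq_l)(1+\sigma_k\sigma_l)/4$, and for the insertion
\[
\sigma_i\sigma_j-s_is_j=\sigma_i\sigma_j(1-q_iq_j)\,.
\]
Hence $C_{ij}$ is at most the correlation of this TFIM, averaged over
the defects.

Finally we restore the deleted bonds, which raises the correlation, and
remove the defects one at a time. By (\ref{open}),
\[
f+2\mathcal J_R(\fo-f)\leq f_{u_R}\,.
\]
By (\ref{load}), all these steps together multiply each coupling by at
most $e^\eps$ and each field by at least $1-\eps$. This proves
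(\ref{up}), and with it the theorem. $\square$

\vspace{3mm}

(v) {\it The Phase Diagram}: Fix an infinite lattice, with any fixed
realization of the dilution. We call a state ordered if $C_{ij}$, in
the limit of large volume (upper limit, free boundaries), does not tend
to zero as $j\to\infty$. Electronic correlations give the same notion.
Indeed, for each twist Griffiths' inequality gives
$\langle\tau_i\tau_j\rangle\geq\langle\tau_i\sigma_i\rangle
\langle\sigma_i\sigma_j\rangle\langle\sigma_j\tau_j\rangle$, and
likewise with $\tau$ and $\sigma$ exchanged. The one-site factors are
at least their positive single-ion values.

Let the spin-$1/2$ model on this lattice have critical temperature
$\kappa J$ at $\Gamma=0$, and critical field $gJ$ at $T=0$. We assume
that $\kappa$ and $g$ are positive and finite, as on $\mathbb Z^d$ with
$d\geq2$. Then $T_c(0)=\kappa V$. The theorem holds for each twist, so
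it can be combined with monotonicity in $V$ and $\Delta$.

Consider first $b=0$. {\it For all $A,V,\Delta>0$ the system is ordered
at sufficiently low $T$, including $T=0$. Moreover}
\begin{equation}
\frac{T_c}{T_c(0)}=\frac{A^2}{A^2+\Delta^2}\,[1+o(1)]
\quad{\rm as}\quad V/E\to0\,.
\label{Tc}
\end{equation}
To prove this, fix $\eps'>0$ and take $T=(1-\eps')\kappa v$. The bound
(\ref{low}) still contains a field $\eps v$, which we remove one line
at a time. A line has a cut with probability at most $2\beta\eps v$.
The correlation is thus at least $f-2\beta\eps v(f-\ff)$. Here $f$
refers to the line being frozen, and $\ff$ to all its bonds being
removed. These bonds form a region of bounded size. By (\ref{off}) with
$u=\sqrt\eps$, the loss is less than that caused by dividing their
couplings by $1+u$, provided $\eps$ is small. We arrive at a classical
model with coupling $(1-\eps)v/(1+\sqrt\eps)^2$. It is ordered if
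$\eps$ is small enough.

At lower $T$ we reduce $V$ until $T=(1-\eps')\kappa v$ again. The
resulting bound does not depend on $T$, so it persists at $T=0$.
Reducing $V$ also proves order at low $T$ when $V/E$ is not small.

For $(1+\eps')\kappa v\leq T\leq Mv$, Eq.~(\ref{up}) excludes order.
For $T>Mv$ with $M\geq2z$, freeze the nuclei. A single ion then has
susceptibility $\chi\leq\eta^2/T+1/E$, so $zV\chi<1$. The Simon-Lieb
inequality, with $D$ a whole ion, gives exponential decay. Finally, the
fields $\Delta<A/M$ lie between $\Delta=0$ and $\Delta=A/M$. There
$\eta^2\geq1/(1+M^{-2})$, and $M$ is arbitrary. This completes the
proof of (\ref{Tc}).

Consider next $b>0$ and $T=0$. The ratio $\Gamma/v$ is proportional to
$\Delta E\prod(E+am)$, which increases at least linearly with $\Delta$.
The equation $\Gamma=gv$ thus has a unique solution $\Delta_*$, given
by
\begin{equation}
\Delta_*E_*\!\!\prod_{m=-I+1}^{I-1}\!\!(E_*+am)
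=\frac{(2I)!}{2}\,gV\Big(\frac{a^2}{b}\Big)^{2I},
\label{crit}
\end{equation}
where $E_*=\sqrt{A^2+\Delta_*^2}$. Apply the theorem at
$\Delta=(1\pm\eps')\Delta_*$, and use monotonicity in $\Delta$. It
follows that {\it the critical field obeys $\Delta_c/\Delta_*\to1$
whenever $V/E_*\to0$ with $\Delta_*/A$ bounded below.}

In particular, let $b\to0$ at fixed $V$ and $A$. Then
$\Delta_*\to\infty$, and
\begin{equation}
\Delta_c=\Big[\frac{(2I)!}{2}\,gV\Big]^{\frac1{2I+1}}
\Big(\frac{a^2}{b}\Big)^{\frac{2I}{2I+1}}[1+o(1)]\,.
\label{law}
\end{equation}
For holmium, with $I=7/2$, this reads
$\Delta_c^8\simeq2520\,gV(a^2/b)^7$. The dimension and the dilution
enter only through $g^{1/8}$, so the critical field is far less
sensitive to them than $T_c(0)$ is. In this limit
$V/\omega=VE/A^2\to\infty$. The law (\ref{law}) therefore lies outside
the regime in which the interaction is a small perturbation of the
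doublet.

Part of the theorem extends to couplings of both signs. For each twist,
$|C_{ij}|$ is at most its value for the couplings $|V_{ij}|$
\cite{Gin70}, so (\ref{up}) still holds. On a tree the signs can be
gauged away, and both bounds hold for $|C_{ij}|$. They then also locate
the line on which the spin glass susceptibility $\sum_jC_{ij}^2$
diverges, in terms of the same line for the spin-$1/2$ model.

In this Letter we have proved that the effective electro-nuclear Ising
model proposed in Ref.~\cite{SS05} gives the asymptotically exact phase
boundary of the ferromagnet (\ref{H}), with no mean-field approximation
and for any dilution. The condition $V\ll A$ is replaced by
$V\ll\sqrt{A^2+\Delta^2}$. The tunneling amplitude is given by
(\ref{Gamma}), and the QPT by (\ref{crit}) and (\ref{law}). These are
asymptotic statements, and we have not estimated $\alpha$ numerically.
We have not treated the long-range tail or the off-diagonal terms of
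the dipolar interaction, nor the smaller hf terms that flip an electron
and a nucleus together. The lower bound for frustrated lattices, which
would be needed for the spin glass at $x=0.167$, remains open.

\begin{thebibliography}{99}
\bibitem{BRA96} D. Bitko, T. F. Rosenbaum, and G. Aeppli,
Phys. Rev. Lett. {\bf 77}, 940 (1996).
\bibitem{WBRA93} W. Wu, D. Bitko, T. F. Rosenbaum, and G. Aeppli,
Phys. Rev. Lett. {\bf 71}, 1919 (1993).
\bibitem{SS05} M. Schechter and P. C. E. Stamp,
Phys. Rev. Lett. {\bf 95}, 267208 (2005).
\bibitem{BD01} V. Banerjee and S. Dattagupta,
Phys. Rev. B {\bf 64}, 024427 (2001).
\bibitem{SS08} M. Schechter and P. C. E. Stamp,
Phys. Rev. B {\bf 78}, 054438 (2008).
\bibitem{MS18} R. D. McKenzie and P. C. E. Stamp,
Phys. Rev. B {\bf 97}, 214430 (2018).
\bibitem{EV21} H. Eisenlohr and M. Vojta,
Phys. Rev. B {\bf 103}, 064405 (2021).
\bibitem{BDL11} S. Bravyi, D. P. DiVincenzo, and D. Loss,
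Ann. Phys. {\bf 326}, 2793 (2011).
\bibitem{DFF99} N. Datta, R. Fern\'andez, and J. Fr\"ohlich,
J. Stat. Phys. {\bf 96}, 545 (1999).
\bibitem{MW26} C. Manai and S. Warzel, arXiv:2608.23177.
\bibitem{Gar91} D. A. Garanin, J. Phys. A {\bf 24}, L61 (1991).
\bibitem{Gri67} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478 (1967).
The representation of a higher spin by spins-$1/2$ follows
R. B. Griffiths, J. Math. Phys. {\bf 10}, 1559 (1969).
\bibitem{Gri06} G. Grimmett, {\it The Random-Cluster Model}
(Springer, Berlin, 2006).
\bibitem{BG09} J. E. Bj\"ornberg and G. R. Grimmett,
J. Stat. Phys. {\bf 136}, 231 (2009).
\bibitem{Gin70} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{MSW22} J. Madrid, B. Simon, and D. R. Wells, arXiv:2201.10128.
\bibitem{AG91} M. Aizenman and G. Grimmett,
J. Stat. Phys. {\bf 63}, 817 (1991).
\bibitem{BGK93} C. E. Bezuidenhout, G. R. Grimmett, and H. Kesten,
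Commun. Math. Phys. {\bf 158}, 1 (1993).
\bibitem{Aiz82} M. Aizenman, Commun. Math. Phys. {\bf 86}, 1 (1982).
\bibitem{SL80} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980);
E. H. Lieb, {\it ibid.} {\bf 77}, 127 (1980).
\bibitem{DT16} H. Duminil-Copin and V. Tassion,
Commun. Math. Phys. {\bf 343}, 725 (2016).
\bibitem{Bak94} B. S. Baker, J. ACM {\bf 41}, 153 (1994).
\end{thebibliography}
\end{document}
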